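# A short self-contained proof that R(P; r) = r + 6 for r ≤ 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let P be the loose 3-uniform path with three edges. Jackowska, Polcyn and Ruciński proved that its r-colour Ramsey number is r + 6 for r ≤ 7, using Turán numbers of the first, second and third order. We give a short proof that assumes no Turán or Ramsey result and uses no computer.

## 1. Introduction

Let P be the 3-graph with seven vertices and edges abc, cde, efg. Let R(P; r) be the least n such that every r-colouring of the triples of an n-set contains a monochromatic copy of P.

**Theorem** (Jackowska, Polcyn and Ruciński [8]). *R(P; r) = r + 6 for 1 ≤ r ≤ 7.*

**Known results.** The case r = 2 is due to Gyárfás and Raeisi [4], the case r = 3 to Jackowska [6], and the cases 4 ≤ r ≤ 7 to [8]. The proof in [8] relies on the Turán number of P [7], the Csákány–Kahn theorem on loose triangles [3], the Hilton–Milner theorem [5] and the case r = 3. From these, a long case analysis determines several conditional and higher-order Turán numbers.

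Polcyn and Ruciński [11] extended the formula to r = 8, 9, and Polcyn [10] to r = 10. Both papers build on the results of [8]. For large r, Bohman and Zhu [2] proved R(P; r) < 1.531r.

**What is new.** We give a new proof of the whole Theorem from first principles. It rests on two observations.

1. In an r-colouring of the triples of n = r + 6 points, some colour has at least 3n edges.
2. In the range we need, a *vertex-minimal* P-free 3-graph this dense is a star or has six vertices.

Minimality provides connectivity and minimum degree at least four, and these replace the case analysis of [8]. Loose triangles and higher-order Turán numbers do not appear. We do not reprove the exact Turán numbers of [8] or the cases 8 ≤ r ≤ 10.

**Borrowed ideas.** The lower-bound colouring is standard [4, 6]. Deleting the centre of a monochromatic star, and the count 180 = 5·36 for r = 6, come from [8]. Passing to a subgraph of large minimum degree, and studying pairs that no edge splits, are features of the structure theory of large P-free 3-graphs [2, 9]. Step 1 below uses Berlekamp's "Oddtown" argument [1]. Step 4 also follows from [5], but we prove it directly.

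**Notation.** We write |H| for the number of edges of a 3-graph H. A *star* is a 3-graph with a vertex, its *centre*, that lies in all its edges. We call (e, g, f) a *path* if e and f are disjoint edges and the edge g meets each of them in exactly one vertex. Paths are exactly the copies of P. Hence every P-free 3-graph satisfies:

> (∗) An edge that meets two disjoint edges lies in their union.

Call a 3-graph on n vertices, where 1 ≤ n ≤ 13, *heavy* if it has at least 3n edges, and at least 41 edges when n = 13. In Sections 3 and 4 we prove the following.

**Proposition.** *Let H be a heavy P-free 3-graph on n vertices, where 7 ≤ n ≤ 13. Then either H is a star, or n = 12 and there are two complementary 6-sets such that every edge lies in one of them.*

## 2. The Proposition implies the Theorem

For the lower bound, give each triple T ⊂ {1, …, r + 5} the colour min(T ∪ {r}). The first r − 1 colour classes are stars, and the last spans only six vertices. So none of them contains P.

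For the upper bound we use induction on r. The case r = 1 is trivial. Let 2 ≤ r ≤ 7 and n = r + 6, and suppose that the triples of an n-set are r-coloured with no monochromatic P. No colour class is a star, since deleting its centre would contradict the induction hypothesis.

For every positive integer n,

$$\binom n3-3n(n-6)=\frac{n(n-10)(n-11)}6\ge 0.$$

Also $\binom{13}{3}=286>7\cdot 40$. So the largest colour class is heavy. By the Proposition, n = 12, r = 6, and this class lies within two complementary 6-sets A and B.

Call a triple *crossing* if it meets both A and B. The 180 crossing triples receive the other five colours. A class with at least 36 of them is heavy, so it too lies within two complementary 6-sets. A 6-set with i vertices in A contains $20-\binom i3-\binom{6-i}3\le 18$ crossing triples, so no class has more than 36. Therefore each of the five classes has exactly 36, and contains *all* the crossing triples inside its two 6-sets.

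Fix a ∈ A and b ∈ B. The pair ab lies in ten triples, all crossing. Each of the five classes contains four of them if a and b lie in the same one of its 6-sets, and none otherwise. Since 4 does not divide 10, this is a contradiction. ∎

## 3. Minimal heavy 3-graphs

**Lemma.** *Let G be a heavy P-free 3-graph with no heavy proper induced subgraph. Then G has six vertices or is a star.*

*Proof.* Let G have m vertices. Since $\binom m3\ge 3m$, we have m ≥ 6. Assume m ≥ 7.

Every nonempty proper vertex set X spans fewer than 3|X| edges. Hence G is connected. Applying the same bound to the complement of X shows that more than 3|X| edges meet X. In particular:

> Every vertex has degree at least 4, and every triple meets at least 10 edges.

Say that an edge *splits* a pair if it contains exactly one vertex of the pair.

**Step 1. Every pair is split by some edge.**

Suppose that no edge splits ab. Then at most m − 2 edges meet {a, b}, so G′ = G − {a, b} has more edges than vertices. Some two edges of G′ share exactly one vertex. Otherwise the incidence vectors of its edges would be orthonormal over 𝔽₂, and hence linearly independent.

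Let these two edges be xpq and xp′q′. Then abp is not an edge, since (abp, xpq, xp′q′) would be a path. The same holds for abq, abp′ and abq′. So at most m − 6 edges meet {a, b}, and minimality gives

$$|G|\le (m-6)+3(m-2)-1=4m-13 .$$

This is less than 3m for m ≤ 12 and less than 41 for m = 13, a contradiction.

**Step 2. Let e and f be disjoint edges, and suppose that an edge g has two vertices in e and one in f. Then every edge that meets e lies in e ∪ f.**

Write e = abc, where a, b ∈ g. By (∗), it suffices to rule out an edge t ≠ e that meets e and misses f. Suppose that t is such an edge.

Every edge h that splits ab meets f, since otherwise (h, g, f) is a path. In particular t does not split ab, so t ∩ e is {a, b} or {c}. It follows that no edge h that splits ab contains c, since otherwise (t, h, f) is a path.

By Step 1, some edge does split ab. It meets e and f and misses c, so by (∗) we may write it as apq, where f = pqs.

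Now let k ≠ e be any edge through c. It does not split ab, so it misses both a and b. It meets apq, since otherwise (k, e, apq) is a path. Thus k meets f, and by (∗) it is one of cpq, cps, cqs. This has two consequences:

- all three of these triples are edges, because c has degree at least 4;
- c ∉ t, so t ∩ e = {a, b}.

But then (t, apq, cqs) is a path, a contradiction.

**Step 3. Any two edges intersect.**

Suppose not. The intersection graph of the edges is then connected but not complete. So there are disjoint edges e = abc and f, and a third edge meeting both. By (∗) and symmetry, we may assume that the third edge has two vertices in e. By Step 2, every edge that meets e lies in e ∪ f.

Since G is connected and m ≥ 7, some edge t meets e ∪ f without lying in it. This edge misses e and meets f. By Step 2 with e and f exchanged, no edge has two vertices in f and one in e.

At least ten edges meet e, counting e itself. So all nine triples with two vertices in e and one in f are edges. Choose x ∈ f ∩ t and y ∈ f ∖ t. Then (t, abx, bcy) is a path, a contradiction.

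**Step 4. G is a star.**

Suppose not, so that every vertex is missed by some edge.

Assume first that every pair lies in at most three edges. Take any vertex x and any edge f that misses x. By Step 3, every edge through x contains one of the three pairs xv with v ∈ f, so x has degree at most 9. The average degree is at least 9, so equality holds for every choice of x and f. Thus each of the three pairs lies in three edges, and no edge contains two of the pairs. In particular G has two edges that share a pair, say xuv and yuv. Taking this x and f = yuv gives a contradiction.

So some pair uv lies in at least four edges. Every edge meets these four, and so contains u or v. Choose an edge upq that misses v and an edge vp′q′ that misses u. They intersect and m ≥ 7, so there are two vertices w, w′ outside their union.

By Step 3, every edge through w other than uvw is one of

$$uwp',\quad uwq',\quad vwp,\quad vwq.$$

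Since w has degree at least 4, at least three of these are edges. The same holds with w′ in place of w. By symmetry we may assume that uwp′ and uwq′ are both edges, and then that vw′p is an edge. But vw′p is disjoint from at least one of uwp′ and uwq′, contradicting Step 3. ∎

## 4. Proof of the Proposition

Choose a minimal vertex set S such that G = H[S] is heavy, and put m = |S|. By the Lemma there are two cases.

**Case 1: G is a star with centre x.**

Since $\binom{m-1}2\ge 3m$, we have m ≥ 9. Suppose that some edge f of H misses x.

We claim that every edge of H through x that meets f lies in f ∪ {x}. Otherwise there is an edge xuv with u ∈ f and v ∉ f. The four vertices of f ∪ {v} meet at most

$$\binom{m-1}2-\binom{m-5}2=4m-14<3m$$

edges of G. So some edge xpq of G misses all four, and (f, xuv, xpq) is a path. This proves the claim.

By the claim, each vertex of f lies in at most two edges through x. Every vertex of G has degree at least 4 in G, so f misses S.

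Let W be the union of all edges of H that miss x. Then W misses S, so 3 ≤ |W| ≤ n − 9. By the claim, every edge of H either lies in W ∪ {x}, or contains x and misses W. Hence

$$|H|\le\binom{|W|+1}3+\binom{n-1-|W|}2 .$$

The possible pairs (n, |W|) are (12, 3), (13, 3) and (13, 4). They give the bounds 32, 40 and 38, each contradicting that H is heavy. So H is a star.

**Case 2: m = 6.**

Here at most two of the 20 triples in S are not edges. Suppose that an edge t of H meets S without lying in it. Choose u ∈ t ∩ S and four vertices v₁, …, v₄ of S ∖ t, indexed modulo 4. The eight triples

$$uv_iv_{i+1},\qquad v_{i+1}v_{i+2}v_{i+3}\qquad(1\le i\le4)$$

are distinct, so for some i both are edges. Together with t they form a path, a contradiction.

Thus every edge of H lies in S or misses S, and $|H|\le 20+\binom{n-6}3$.

- For n = 7, 8, 9, 10, 11 this bound is 20, 20, 21, 24, 30. Each value is less than 3n, which is impossible.
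- For n = 12, the set S and its complement are the required 6-sets.
- For n = 13, the seven vertices outside S span at least 41 − 20 = 21 edges, so they induce a heavy 3-graph. By the case n = 7, now proved, it is a star. This is impossible, since a star on seven vertices has at most 15 edges.

This proves the Proposition, and with it the Theorem. ∎
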